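\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\def\bbc{{\mathbb C}}
\def\bbp{{\mathbb P}}
\def\bbq{{\mathbb Q}}
\def\bbr{{\mathbb R}}
\def\bbz{{\mathbb Z}}
\def\cald{{\mathcal D}}
\def\cale{{\mathcal E}}
\def\calf{{\mathcal F}}
\def\calj{{\mathcal J}}
\def\calk{{\mathcal K}}
\def\calo{{\mathcal O}}
\def\Con{{\mathfrak{Con}}}
\def\MA{{\rm MA}}

\begin{document}

\title{The Complete Sasaki Bouquets on $T^2\times S^3$ and their Extremal Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Sasakian structures on the contact manifolds $(T^2\times S^3,\cald_k)$ of Boyer and T{\o}nnesen-Friedman. Besides their bouquet there are infinitely many families of one dimensional Sasaki cones, and an explicit inequality decides for which families the general member has constant scalar curvature. We list the conjugacy classes of maximal tori of Sasaki type, and show that every Sasakian contact form for $\cald_k$ carries an extremal metric.
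\end{abstract}

\maketitle

\section{Introduction}

The first Sasakian structures on $T^2\times S^3$ were found by Boyer and T{\o}nnesen-Friedman \cite{BT13}. For $k\in\bbz^+$ they consider the Boothby-Wang contact structure $\cald_k$ over $T^2\times S^2$, the factors having areas $k$ and $1$. Their main theorem provides $\cald_k$ with $k$ two dimensional Sasaki cones, all exhausted by extremal metrics. It also provides a one dimensional cone with no extremal metric, lying over Atiyah's non-split ruled surface $A_0$. We call these cones, with their moduli of complex structures, the \emph{regular bouquet}.

The cones of the regular bouquet share one regular contact form, and completeness is proved in \cite{BT13} only with respect to that form. The later work known to us concerns cones of the same kind. A ray of constant scalar curvature (CSC) is found in each two dimensional cone in \cite{BT14}, moduli are discussed in \cite{Boy19}, and the extremal metrics are treated by weighted K\"ahler geometry in \cite{BHLT}. In this paper we drop the restriction on the contact form and classify all Sasakian structures on $(T^2\times S^3,\cald_k)$. Infinitely many new families appear. Their quotients have no Hamiltonian Killing fields, so their CSC metrics are not of Calabi type.

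The paper is arranged as follows. Section 2 recalls Seifert bundles and describes the new cones. Section 3 determines the possible quotients of a quasiregular Sasakian structure on $T^2\times S^3$. Section 4 decides which of these have contact structure $\cald_k$. One direction uses subcritical Stein fillings, which Kwon and Oba \cite{KO} found for certain Boothby-Wang bundles over rational ruled surfaces. The other uses van Koert's mean Euler characteristic, much as in \cite{CDvK}. Section 5 treats maximal tori. Section 6 constructs the CSC metrics; its main step compares the K-energies of two K\"ahler classes by means of Witt Nystr\"om's Chebyshev transform \cite{WN}. The proof of the main theorem is assembled in Section 7.

Here is the construction. Let $C$ be an elliptic curve, let $a\in\bbz^+$, and let $P,N$ be line bundles on $C$ of degrees $-m,-d$. Take an extension
\begin{equation}\label{ext}
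0\longrightarrow N\longrightarrow E\stackrel{q}{\longrightarrow}P^{a}\longrightarrow 0\qquad\text{with $E^*$ ample},
\end{equation}
and put
\begin{equation}\label{cone}
X=\{(x,u)\in P\oplus E~|~q(u)=x^a\},\qquad \lambda\cdot(x,u)=(\lambda x,\lambda^au).
\end{equation}
The complement of the zero section in $X$ is the cone of a ray of quasiregular Sasakian structures. We say that they have \emph{type} $(a,m,d)$, and that they are \emph{non-split} if \eqref{ext} does not split. Note that $m$ may be zero or negative. Set
$$I_k=\Bigl\{(a,m)\in\bbz^2~\Big|~a\geq2,\ -\frac{2k}{a-1}<m\leq\frac{2k}{a+1}\Bigr\},\qquad \sigma_a=a-1+\sqrt{a^2-a+1}.$$
Equivalence of Sasakian structures and tori of Sasaki type are defined in Section 2.

\begin{theorem}\label{mainthm}
Let $k\in\bbz^+$. Up to equivalence, the Sasakian structures on $(T^2\times S^3,\cald_k)$ are precisely those of the regular bouquet and the non-split structures of type $(a,m,2k-m)$ with $(a,m)\in I_k$. Each of these types occurs, the bundle $E$ is semistable for a general extension, and the new Sasaki cones all have dimension one.
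\begin{itemize}
\item If $(1+a\sigma_a)m<2k$, every non-split structure of type $(a,m,2k-m)$ with $E$ semistable has a CSC representative. Otherwise no non-split structure of this type has an extremal representative.
\item The maximal tori of $\Con(T^2\times S^3,\cald_k)$ which are of Sasaki type form $k$ conjugacy classes of dimension two, and one conjugacy class of dimension one for each $(a,m)\in I_k$ with $m\leq0$.
\end{itemize}
Furthermore, every contact form for $\cald_k$ which belongs to a Sasakian structure also belongs to an extremal Sasakian structure.
\end{theorem}

\begin{remarks}\hfill

\noindent 1. We have $(a,0)\in I_k$ for all $a\geq2$. So each $\cald_k$ carries CSC Sasaki metrics for infinitely many conjugacy classes of maximal tori, and the regular bouquet is never complete in the sense of \cite[Section 2.1]{BT13}.

\noindent 2. The set $I_1$ consists of the pairs $(a,0)$ and $(2,-1)$. Then $\deg E\in\{-2,-1\}$, and ampleness of $E^*$ forces semistability. Hence the structures over $A_0$ are the only Sasakian structures on $\cald_1$ with no extremal representative.

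\noindent 3. Semistability cannot be omitted from the existence statement, by Example \ref{unstable}. We do not decide which unstable $E$ give CSC metrics when $(1+a\sigma_a)m<2k$.

\noindent 4. We do not treat the lens space bundles of \cite{BT13}, nor tori which are not of Sasaki type.
\end{remarks}

\section{Preliminaries}

Our reference for Sasakian geometry is \cite{BG}. Contact structures are co-oriented. Two Sasakian structures are \emph{equivalent} if, after a transverse homothety, some biholomorphism of their cones matches the Reeb fields. A \emph{representative} of a structure is a deformation $\eta\mapsto\eta+d^c\phi$ with $\phi$ basic. A torus in the contactomorphism group $\Con(M,\cald)$ is of \emph{Sasaki type} if it preserves a Sasakian structure with contact bundle $\cald$ and contains its Reeb flow.

\subsection{Seifert Bundles}
The cone $Y=M\times\bbr^+$ of a compact quasiregular Sasakian 5-manifold is a Seifert $\bbc^*$-bundle over a projective surface $Z$ with cyclic quotient singularities and branch divisor $\Delta=\sum(1-\frac1{a_i})D_i$. It is determined by the linear equivalence class of an ample $\bbq$-divisor $L=B+\sum\frac{b_i}{a_i}D_i$, with $B$ integral and $\gcd(a_i,b_i)=1$. Functions of weight $j$ on $Y$ are sections of $\lfloor jL\rfloor$. Conversely, a smooth Seifert bundle with $L$ ample is a Sasakian cone, whose representatives correspond to the orbifold K\"ahler metrics in the class of $L$ \cite{BG,Kol}. We write $K_{orb}=K_Z+\Delta$.

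\begin{lemma}\label{gray}
If contact forms $\eta_t$ on a closed manifold have the same Reeb field, there is an isotopy with $\psi_t^*\eta_t=\eta_0$. It commutes with every group preserving all $\eta_t$. In particular, the members of a connected smooth family of quasiregular Sasakian cones, normalized to have Reeb period one, have strictly contactomorphic links.
\end{lemma}

\begin{proof}
Since $\dot\eta_t$ vanishes on the Reeb field, we can solve $\iota_{V_t}d\eta_t=-\dot\eta_t$ with $V_t\in\ker\eta_t$ and integrate $V_t$. A family of cones is locally trivial as a family of smooth $\bbc^*$-manifolds, and a Sasakian structure on one member extends to the nearby members. Finally, two representatives on one cone are joined by a segment.
\end{proof}

\subsection{The Structures of Type $(a,m,d)$}
Let $f:Z=\bbp(E)\to C$ be the surface of lines in $E$. Let $F$ be the class of a fiber, and put
$$H=-\tfrac12K_Z,\qquad \Omega_l=H+lF.$$
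Then $H^2=F^2=0$ and $H\cdot F=1$. If $E$ is semistable, the nef and pseudoeffective cones are both spanned by $H$ and $F$.

The threefold \eqref{cone} is a $\bbc^2$-bundle over $C$. The quotient of $X\setminus C$ is $Z$, with $\Delta=(1-\frac1a)D$ and $D=\bbp(N)$. The $P$-valued function $x$ has weight one and vanishes simply over $D$, so $L=\frac1aD-f^*P$ and $aL=\calo_Z(1)$ is ample. Numerically,
\begin{equation}\label{classes}
aL\equiv\Omega_\ell,\qquad D\equiv\Omega_\delta,\qquad 2\ell=d+am>0,\qquad 2\delta=d-am .
\end{equation}
Also $d=aL\cdot D>0$. Together with $\ell>0$ this gives $m+d>0$. A smooth splitting of \eqref{ext} identifies $X$ equivariantly with $P\oplus N$. Thus the link is an $S^3$-bundle over $C$, and $c_1(\cald)$ is $-(m+d)$ times a generator of its second cohomology.

\begin{lemma}\label{families}
Fix $(a,m,d)$ with $\ell>0$.
\begin{enumerate}
\item Non-split structures of this type exist if and only if $\delta\geq0$. In that case $E$ is semistable for a general extension.
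\item All structures of this type are strictly contactomorphic, up to scale. If $m>0$ they include split ones, for which $X=P\oplus N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The extension class $e$ lies in $H^1(N\otimes P^{-a})$, and $N\otimes P^{-a}$ has degree $-2\delta$. This group vanishes if $\delta<0$. If $\delta=0$ it is non-zero exactly when $N\cong P^a$, and $E$ is semistable.

If $\delta>0$ the group has dimension $2\delta$. A destabilizing subbundle of $E$ is then a lift of $P^a(-G)$, with $G$ effective and $\deg G<\delta$. So $e$ lies in the kernel of the map to $H^1(N\otimes P^{-a}(G))$, which has dimension at most $\deg G$. As $G$ varies, these kernels sweep out a set of dimension less than $2\delta$. A semistable bundle of negative degree has ample dual, so (1) follows.

If $m>0$, then $E^*$ is ample for every $e$. We may scale $e$ to zero, and the triples $(C,P,N)$ form a connected family. If $m\leq0$, then $\delta>0$ and the extension spaces form a vector bundle over this family. Ampleness is an open condition, and it defines a non-empty Zariski open subset of each fiber. In both cases Lemma \ref{gray} applies.
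\end{proof}

In this language the two dimensional cones of the regular bouquet are those of $(P\oplus N)\setminus C$ with its diagonal torus, where $m,d>0$ and $m+d=2k$. The cone over $A_0$ is the non-split type $(1,k,k)$. By \cite{Ati}, an indecomposable rank two bundle of even degree is a self-extension of a line bundle. Hence every structure of type $(1,m,2k-m)$ belongs to the regular bouquet.

\section{Orbifold Quotients of $T^2\times S^3$}

In this section $M=T^2\times S^3$ carries an arbitrary quasiregular Sasakian structure. The passage to the universal cover below is in the spirit of \cite{FK}.

\begin{proposition}\label{quotient}
The quotient $Z$ is a smooth geometrically ruled surface over an elliptic curve $C$, and $\pi_1(M)\to\pi_1(C)$ is an isomorphism. The branch curves $D_1,\dots,D_n$ are sections with normal crossings, the $a_i$ are pairwise coprime, and $L\cdot F=1/(a_1\cdots a_n)$. The isotropy group over $p\in Z$ has order $n_p=\prod_{D_i\ni p}a_i$.
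\end{proposition}

\begin{proof}
The Gysin sequence and the hard Lefschetz theorem give $b_1(Z)=b_2(Z)=2$. Since $Z$ has rational singularities, it has an Albanese morphism $f:Z\to C$ onto an elliptic curve, with connected fibers. Write $\pi$ for the induced maps from $Y$ and $M$ to $C$. Outside a finite subset of $C$, the map $\pi:M\to C$ is a fiber bundle with connected fiber $\Sigma$. So $\pi_*:\bbz^2\to\bbz^2$ is onto, hence bijective. It follows that the pullback $\tilde\pi:\tilde M\to\bbc$ has total space $\bbr^2\times S^3$.

Choose disjoint small discs $U_b$ around the critical values $b$ of $\tilde\pi$, and a regular fiber $\Sigma_b$ over each disc. Excision gives
$$H_*(\tilde M,\Sigma;\bbz)\cong\bigoplus_bH_*(\tilde\pi^{-1}(U_b),\Sigma_b;\bbz).$$
The left side is finitely generated, while the deck group repeats each summand on the right infinitely often. So both sides vanish, and $\Sigma$ is an integral homology sphere. A Seifert fibration of a homology sphere has base $S^2$, pairwise coprime multiplicities, and Euler number of absolute value the reciprocal of their product. Thus the general fiber of $f$ is rational. Since the multiplicities are distinct, each horizontal branch curve has degree one over $C$.

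Every fiber of $f$ is irreducible. Otherwise one of its components, $F$ and $L$ would be independent in $H^2(Z,\bbq)$, by Zariski's lemma. Suppose that a fiber of $Y\to C$ has multiplicity $j>1$. On the simply connected manifold $\tilde Y$ we can then write $\tilde\pi-b=g^j$ with $g$ holomorphic. As $g$ is open, the nearby fibers are disconnected, which is false.

Hence the fibers of $f$ are generically reduced and none is a branch curve. They are Cartier divisors on a normal surface, so they are reduced. An integral curve of arithmetic genus zero is $\bbc\bbp^1$. Therefore $f$ is smooth, $Z$ is geometrically ruled, and the $D_i$ are sections.

Finally, the local uniformizing groups are cyclic with smooth quotient, so they are generated by reflections. They are thus products of rotation groups of the two coordinate axes. This gives the normal crossings and the formula for $n_p$.
\end{proof}

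\begin{lemma}\label{disjoint}
Suppose that the $D_i$ are pairwise disjoint. Then one of the following holds.
\begin{enumerate}
\item $Y=(P_1\oplus P_2)\setminus C$ with $P_1,P_2$ negative line bundles, and the maximal torus of the Sasakian structure is the diagonal torus.
\item The structure is non-split of some type $(a,m,d)$, and its Sasaki cone has dimension one.
\end{enumerate}
Every non-split structure with $a\geq2$ falls under (2).
\end{lemma}

\begin{proof}
The coordinate of $C$ is now part of every uniformizing chart, so $\pi$ is a submersion. Thus $\tilde M=\Sigma\times\bbc$ and $\Sigma$ is simply connected. This forces $n\leq2$.

Let $n\leq1$, and write $\Delta=(1-\frac1a)D$, where $D$ is any section if $a=1$. Since $L\cdot F=1/a$, the divisor $L-\frac1aD$ is integral of fiber degree zero. So it equals $-f^*P$ for some $P$. Write $Z=\bbp(E)$ and $D=\bbp(N)$, normalized by $E/N=P^a$. Then $\calo_Z(1)=aL$ is ample, and $Y$ is the cone \eqref{cone}.

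Let $n=2$. In the same way $a_2L=\frac1{a_1}D_1-f^*P_1$ and $a_1L=\frac1{a_2}D_2-f^*P_2$. Intersecting with $D_2$ and $D_1$ shows that the $P_i$ are negative. We obtain functions $x_i:Y\to P_i$, of weights $a_2$ and $a_1$, vanishing simply over $D_i$. The map $(x_1,x_2):Y\to(P_1\oplus P_2)\setminus C$ is equivariant and induces an isomorphism of the quotients. General orbits are free on both sides, so it is an isomorphism by Zariski's main theorem.

A maximal torus of the Sasakian structure acts on $Z$ with fixed points, and hence trivially on $C$. So it acts either trivially or through a fiberwise circle action. In the second case the fixed set consists of two disjoint sections, and each $D_i$ is one of them. If $n=0$, choose $D$ to be one of them as well. For $n\leq1$ the other section splits \eqref{ext}. For every $n\leq2$ we are then in case (1), because the only automorphisms of the Seifert bundle covering the identity of $Z$ are those in $\bbc^*$. If the action on $Z$ is trivial, then $n\leq1$ and \eqref{ext} does not split.
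\end{proof}

\section{The Contactomorphism Types}

We show that the structures of Lemma \ref{disjoint} with the correct Chern class have contact structure $\cald_k$, and that no other quasiregular structures do.

\subsection{Subcritical Fillings}
We use the following uniqueness theorem \cite[Chapter 14]{CE}. Two subcritical Weinstein structures on a domain of dimension greater than four are Weinstein homotopic if their almost complex structures are homotopic. In particular, they induce isotopic contact structures on the boundary.

\begin{proposition}\label{subcritical}
Every structure of type $(a,m,2k-m)$ has underlying contact manifold $(T^2\times S^3,\cald_k)$. This contact manifold has a subcritical Stein filling diffeomorphic to $T^2\times D^4$.
\end{proposition}

\begin{proof}
For $m>0$ the first claim follows from Lemma \ref{families}. Assume $m\leq0$ and $a\geq1$. By the same lemma we may choose any structure of the given type. We deform its threefold $X$ to a subcritical Stein manifold.

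\emph{Step 1: a function with isolated critical points.} Choose $P$ with $H^0(P^{-a})=0$. Since $\deg E^*>0$, there is a non-zero $y\in H^0(E^*)$. Its restriction $\tau\in H^0(N^{-1})$ is non-zero; let $G$ be the divisor of $\tau$. The map $(y,q)$ identifies the sheaf $E$ with
$$\{(y,q)\in\calo\oplus P^a~|~y=wq\text{ on }G\}$$
for some $w\in H^0(P^{-a}|_G)$. Conversely, every pair $(\tau,w)$ defines an extension with such a section.

These pairs form a vector bundle over $H^0(N^{-1})\setminus\{0\}$. The following three conditions are Zariski open and non-empty: $E^*$ is ample, $G$ is reduced (note that $d\geq2$), and $w$ has no zero on $G$. So we may impose them all. In local fiber coordinates $(x,z)$ of $X$ we then have
$$y=wx^a+\tau z .$$
For $a=1$ this function has no critical point. For $a\geq2$ its critical points are the points $x=z=0$ over $G$. Near each there are coordinates with $y=x^a+tz$.

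\emph{Step 2: removing the compact curves.} A local section $b$ of $P\otimes N$ acts on $X$ by
$$x\mapsto x+\tau b,\qquad z\mapsto z-w\,\frac{(x+\tau b)^a-x^a}{\tau}.$$
This is holomorphic across $G$ and preserves $y$. It is a well defined group action, since $(x,y)$ are fiber coordinates away from $G$. Given $b\in H^1(P\otimes N)$, reglue $X$ by a cocycle $b_{ij}$ for $b$. We obtain a $\bbc^2$-bundle $X_b$ over $C$ with a function $y$ of the same local form.

Suppose that $\Gamma\subset X_b$ is an irreducible compact curve. It is finite over $C$, and $y$ has a constant value $y_0$ on it. Averaging the local functions $x$ over the sheets of $\Gamma$ gives local holomorphic sections $s_i$ of $P$ with $s_i-s_j=\tau b_{ij}$. So, up to sign, $b$ is the image of $s|_G$ under the connecting map of
$$0\longrightarrow P\otimes N\stackrel{\tau}{\longrightarrow}P\longrightarrow P|_G\longrightarrow0 .$$
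For $p\in G$ fix $x_p\in P_p$ with $w(p)x_p^a=1$. Over $p$ the curve satisfies $w(p)x^a=y_0$. Hence $s(p)=y_0^{1/a}\theta_px_p$ with $\theta_p\in\bbq(e^{2\pi i/a})$. This confines $b$ to a countable union of lines.

Since $h^1(P\otimes N)=2k\geq2$, we can choose $b$ outside this union. Then $X_b$ contains no compact curve. It contains no compact surface either, because its fibers are affine.

\emph{Step 3: the structure at infinity.} Write $b_{ij}=\beta_i-\beta_j$ with $\beta_i$ smooth. Acting by $-\epsilon\beta_i$ identifies $X_{\epsilon b}$ smoothly with $X$ and preserves $y$. We get a smooth family of complex structures $J_\epsilon$ on $X$, with $J_0$ the original one. The dilation by $\lambda>0$ in \eqref{cone} is a biholomorphism $(X,J_{1/\lambda})\to(X,J_1)$.

Let $r$ be the radial function of the Sasakian cone, scaled to have weight one. For small $\epsilon$ the function $r^2$ is strictly $J_\epsilon$-plurisubharmonic near $\{r=1\}$. Hence there is an $R$ such that $r^2$ is strictly $J_1$-plurisubharmonic on $\{r\geq R\}$. By Gray stability its level sets there are contactomorphic to the original link. So $X_b=(X,J_1)$ is 1-convex, and by Step 2 it is Stein. Enlarge $R$ so that the critical points of $y$ lie in $\{r<R\}$.

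\emph{Step 4: a subcritical exhaustion.} By Cartan's theorems there are holomorphic functions $f_j$ on $X_b$ which immerse $\{r\leq R+3\}$ and satisfy
$$\textstyle\sum|f_j|^2=|t|^2+|x|^2+|z|^2+\text{terms of order at least three}$$
at each critical point of $y$. Let $\chi$ be a cutoff function equal to $1$ for $r\leq R+2$ and to $0$ for $r\geq R+3$. Let $g$ be smooth and convex, zero on $[0,R^2]$, and strictly increasing afterwards. For small $\epsilon>0$,
$$\rho=\epsilon\chi\textstyle\sum|f_j|^2+g(r^2)$$
is a strictly plurisubharmonic exhaustion. So is $\rho_\Lambda=\rho+\Lambda|y|^2$ for every $\Lambda\geq0$.

On $\{r\geq R+3\}$ every $\rho_\Lambda$ has positive derivative along the dilation field. It has no critical points there, and by Gray stability its high level sets are contactomorphic to the link. Near a critical point of $y$, consider the real Euler field with weights $(\frac12,\frac1a,\frac12)$ on $(t,x,z)$. On a small punctured ball the derivative of $\rho$ along it is positive, and that of $|y|^2$ is non-negative. So, for all $\Lambda$, the only critical point of $\rho_\Lambda$ in this ball is its center, a non-degenerate minimum.

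Let $\Lambda_j\to\infty$, and let $p_j$ be critical points of $\rho_{\Lambda_j}$ outside these balls. We may assume that $p_j\to p$, and then $dy(p)\neq0$. In holomorphic coordinates of which $y$ is one,
$${\rm Hess}\,\rho_\Lambda={\rm Hess}\,\rho+2\Lambda|dy|^2 .$$
By strict plurisubharmonicity, ${\rm Hess}\,\rho(p)$ is positive definite on a real 2-plane in $\ker dy$. For large $j$, the Hessian of $\rho_{\Lambda_j}$ at $p_j$ is therefore positive definite on the sum of this plane and the $y$-plane. Hence, for large $\Lambda$, the Hessian at every critical point has at least four positive eigenvalues. A small compactly supported perturbation of $\rho_\Lambda$ is a Morse function with all indices at most two. Its high sublevel sets are subcritical Stein fillings of the link.

\emph{Step 5: uniqueness.} Along the dilation orbits this filling is isotopic to the unit disc bundle of $P\oplus N$. Scaling $b$ and the extension class to zero deforms its complex structure to the linear one. All the bundles $P\oplus N$ of degree $-2k$ are isomorphic as smooth complex bundles, and trivial as real bundles. By the uniqueness theorem, the types with $m\leq0$ all have the same contact structure. One of them is $(1,0,2k)$, which lies in the regular bouquet. So this contact structure is $\cald_k$.
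\end{proof}

\subsection{The Mean Euler Characteristic}
Let $W$ be a Liouville domain with $\pi_2(W)=0$. Denote by $CH_*(W)$ the contractible part of its positive $S^1$-equivariant symplectic homology over $\bbq$, which is $\bbz$-graded. Let $\eta$ be a contact form on the boundary, and let $T<T'$ be numbers which are not periods. There are filtered groups $CH_*^{(T,T')}(\eta)$ with the following standard properties \cite{BO,GG,GH}.
\begin{enumerate}
\item[(a)] They fit into exact triangles for $T<T'<T''$, and the direct limit of $CH_*^{(0,T)}(\eta)$ is $CH_*(W)$ for every $\eta$.
\item[(b)] They are unchanged by sufficiently small perturbations of $\eta$.
\item[(c)] If the orbits with period in $(T,T')$ are non-degenerate, the group is computed by a complex generated by the good contractible ones, graded by the Conley-Zehnder index.
\end{enumerate}

\begin{proposition}\label{meanEuler}
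If a quasiregular Sasakian structure has contact structure $\cald_k$, its branch curves are pairwise disjoint.
\end{proposition}

\begin{proof}
Let $W$ be the filling of Proposition \ref{subcritical}, and scale $\eta$ to have period one. The Reeb orbits lie in fibers of $\pi$, so they are contractible. Let $\mu$ be the mean index of an orbit of period one.

We compute $\mu$ with the trivialization of $\det\cald$ on $\tilde M$, which is unique up to homotopy. On the homology sphere $\Sigma$, the bundle $\det\cald$ is equivariantly the pullback of the orbifold tangent bundle of $\Sigma/S^1$. It is trivial with weight $\mu/2$, so
$$\mu=\frac{-2K_{orb}\cdot F}{L\cdot F}=2a_1\cdots a_n\Bigl(2-\sum_i\bigl(1-\frac1{a_i}\bigr)\Bigr).$$
This is non-zero because the $a_i$ are pairwise coprime.

Choose an orbifold Morse function $h$ on $Z$ which has local minima at the crossing points, and whose Hessian is positive normal to each $D_i$. To build one, start at the crossings, extend along the $D_i$, add the squared normal distance, and extend over the smooth part. Fix a bound on the period. For small $\epsilon$, the closed orbits of $(1+\epsilon h)\eta$ below this bound are non-degenerate, and they are the iterates $\gamma_p^j$ of the circles over the critical points $p$ of $h$ \cite{Bou}. The period of $\gamma_p^j$ is close to $j/n_p$, and its index differs from $\mu j/n_p$ by at most $3$.

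The parity of the index is given by the sign of $\det(1-\Psi)$, where $\Psi$ is the linearized return map. On the subspace fixed by the unperturbed return map this sign is that of $\det{\rm Hess}\,h$. On the complementary subspace it is positive. By the choice of $h$, the sign is $(-1)^{{\rm ind}\,p}$ for all $j$. In particular all these orbits are good.

Fix a small $\theta>0$. Each window $(j+\theta,j+1+\theta)$ contains $n_p$ iterates of $\gamma_p$. By (b) and (c), its homology has uniformly bounded dimension, lies in degrees $\mu j+O(1)$, and has Euler characteristic
$$\nu=\sum_p(-1)^{{\rm ind}\,p}n_p=\chi(Z)+\sum_i(a_i-1)\chi(D_i)+\sum_{i<i'}(a_i-1)(a_{i'}-1)D_i\cdot D_{i'} .$$
Since $\mu\neq0$, property (a) gives
$$\sum_{|i|\leq I}(-1)^i\dim CH_i(W)=\frac{\nu}{|\mu|}I+O(1).$$
So $\nu/|\mu|$ is the same for all quasiregular Sasakian structures on $\cald_k$. Now $\chi(Z)=\chi(D_i)=0$, and a regular structure has $\nu=0$. Therefore $D_i\cdot D_{i'}=0$ for all $i<i'$.
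\end{proof}

\section{Hamiltonian Circle Actions and Maximal Tori}

\begin{proposition}\label{tori}
For $(a,m)\in I_k$, the Reeb circles of the structures of type $(a,m,2k-m)$ form one conjugacy class in $\Con(T^2\times S^3,\cald_k)$. Different pairs give different classes. These circles are maximal tori if and only if $m\leq0$.
\end{proposition}

\begin{proof}
The first claim follows from Lemma \ref{families}. The circle action determines $a$ as the order of its exceptional isotropy group. It also determines $d=2k-m$, since the exceptional orbits fill a circle bundle over $T^2$ with Euler number $-d$. If $m>0$, the circle is conjugate to the Reeb circle of a split structure, so it is not maximal.

Let $m\leq0$, so that $\delta>0$, and suppose that the circle lies in a 2-torus of contactomorphisms. This torus preserves the Reeb field and hence $\eta$. It induces a non-trivial Hamiltonian circle action on the symplectic orbifold $(Z,\Delta)$. The moment map is a Morse-Bott function with even indices and symplectic critical sets \cite{LT}.

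The action preserves the orbifold locus $D$. A Hamiltonian circle action on a 2-torus is trivial, so $D$ is critical, and we may assume that it has index zero. Since $b_3(Z)\neq0$, the Morse inequalities give a critical surface $D'$ of index two and positive genus. It is disjoint from $D$, so its class is $\lambda(H-\delta F)$ for some $\lambda$. The adjunction formula gives
$$0\leq K_Z\cdot D'+D'\cdot D'=2\delta\lambda(1-\lambda),$$
whence $\lambda\geq0$. But then $\Omega_\ell\cdot D'=\lambda am\leq0$, which is impossible for a symplectic surface.
\end{proof}

\section{Existence of CSC K\"ahler Metrics}

Fix a non-split structure of type $(a,m,d)$ with $a\geq2$, and keep the notation \eqref{classes}. Put $\ell_0=\delta(\sigma_a+1)/(\sigma_a-1)$. Then $\ell<\ell_0$ if and only if $a\sigma_am<d$. Equality cannot occur, because $(a-1)^2<a^2-a+1<a^2$ makes $\sigma_a$ irrational.

\begin{theorem}\label{csc}
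If $\ell>\ell_0$, the orbifold $(Z,\Delta)$ has no CSC K\"ahler metric in $\Omega_\ell$. If $\ell<\ell_0$ and $E$ is semistable, it has one.
\end{theorem}

For existence we first find CSC metrics in classes near $\Omega_{\ell_0}$, and then show that they force existence for smaller $\ell$.

\subsection{The Obstruction}
Ross and Thomas \cite{RT} prove that a polarized CSC orbifold is slope semistable. For an effective orbifold divisor $\Gamma$ on a surface, and $c>0$ with $L-c\Gamma$ nef, this says that
\begin{equation}\label{slope}
\frac{3\bigl(2L\cdot\Gamma-c(K_{orb}+\Gamma)\cdot\Gamma\bigr)}{2c\,(3L\cdot\Gamma-c\,\Gamma^2)}\geq\frac{-K_{orb}\cdot L}{L^2}.
\end{equation}
If $\ell>\ell_0$, then $m>0$. Take $\Gamma=\frac1aD$ and $c=1$, so that $L-\Gamma\equiv mF$ is nef. Then \eqref{slope} reads
$$\frac{3d}{2d+am}\geq\frac{d+a^2m}{d+am},\qquad\text{that is,}\qquad d^2-2a(a-1)md-a^3m^2\geq0 .$$
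This means $d\geq a\sigma_am$, contrary to $\ell>\ell_0$. The first half of Theorem \ref{csc} follows.

\begin{example}\label{unstable}
Let $E=E_1\oplus E_2$ with degrees $-1$ and $1-2k$. Sections of $E_1^*$ and $E_2^*$ with no common zero define $q:E\to\calo$, and hence a non-split structure of type $(a,0,2k)$. For $\Gamma=\bbp(E_1)$ and $c=1/a$, inequality \eqref{slope} becomes $3(a+1)\geq4k+2$. It fails, for instance, when $a=k=2$.
\end{example}

\subsection{Deforming the Split Metric}
From now on $\ell<\ell_0$, so $\delta>0$. A holomorphic vector field on $(Z,\Delta)$ is tangent to $D$. Its flow preserves the normal bundle of $D$, which has degree $2\delta\neq0$, so it acts trivially on $C$. The field is thus given by a trace free endomorphism of $E$ preserving $N$. Since ${\rm Hom}(P^a,N)=0$, such an endomorphism either vanishes or splits \eqref{ext}. So $(Z,\Delta)$ has no non-zero holomorphic vector field. On the split orbifold $Z_0=\bbp(N\oplus P^a)$, with the same branching along $\bbp(N)$, there is only the fiberwise $\bbc^*$-action.

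The next lemma combines the Calabi ansatz, as used in \cite{BT13} and for cone angles in \cite{Has}, with the deformation argument of LeBrun and Simanca \cite{LS}.

\begin{lemma}\label{deform}
The set of $l$ for which $(Z,\Delta)$ has a CSC K\"ahler metric in $\Omega_l$ is open, and $\ell_0$ lies in its closure.
\end{lemma}

\begin{proof}
There are no holomorphic vector fields, so the Lichnerowicz operator is invertible modulo constants. This gives openness.

For $l>\delta$ put $v(s)=l+\delta-2\delta s$ on $[0,1]$, with endpoint values $v_0,v_1$. Up to the factor $2\pi$, the class $\Omega_l$ on $Z_0$ contains the metrics
$$v\,g_C+\frac vQ\,ds^2+\frac Qv\,\theta^2 .$$
Here $g_C$ is flat, $\theta$ is a connection form of constant curvature, and $Q$ is positive on $(0,1)$ with
$$Q(0)=Q(1)=0,\qquad Q'(0)=2v_0/a,\qquad Q'(1)=-2v_1 .$$
The scalar curvature is $S=-Q''/v$, with mean $\bar S=4(v_1+v_0/a)/(v_0+v_1)$. Integration by parts gives the Futaki invariant
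$$\calf(l)=\int_0^1(\bar S-S)\,sv\,ds=\frac{2\bigl(v_0^2-2(a-1)v_0v_1-av_1^2\bigr)}{3a(v_0+v_1)} .$$
It has a simple zero where $v_0/v_1=\sigma_a$, that is, at $l=\ell_0$. For this $l$, solve $Q''=-\bar Sv$ with the conditions at $0$. The conditions at $1$ follow from the value of $\bar S$ and from $\calf=0$. The solution is strictly concave, hence positive on $(0,1)$. We obtain a CSC form $\omega_0$ on $Z_0$.

Let $Z_t$ be the orbifold defined by $t$ times the extension class. The family is smoothly trivial, and $Z_t\cong(Z,\Delta)$ for $t\neq0$. Write $\omega_0$ as the curvature of an orbifold Hermitian metric on $\calo(D)$ plus $(\ell_0-\delta)f^*\omega_C$, where $\omega_C$ is the flat area form. Extend the Hermitian metric over the family and replace $\ell_0$ by $l$. This gives K\"ahler forms $\omega_{t,l}$ in the class $\Omega_l$ for $(t,l)$ near $(0,\ell_0)$, and $\omega_{0,l}$ has the form displayed above.

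Consider the map
$$(t,l,\phi,c)\mapsto S(\omega_{t,l}+dd^c\phi)-c,\qquad c\in\bbr,$$
between orbifold H\"older spaces. At the solution $\omega_0$, its derivative in $\phi$ is a multiple of the Lichnerowicz operator. The image of this operator is the orthogonal complement of $1$ and $s$. The derivative in $c$ supplies the constants. The derivative in $l$ pairs non-trivially with $s$ minus its mean, because $\calf'(\ell_0)\neq0$. So the derivative in $(l,\phi,c)$ is onto. The implicit function theorem gives CSC metrics on $Z_t$ in classes $\Omega_{l(t)}$ with $l(t)\to\ell_0$.
\end{proof}

\subsection{Comparing Two K\"ahler Classes}
Normalize $dd^c$ so that curvature forms represent Chern classes. For an orbifold K\"ahler form $\omega$ and a K\"ahler potential $\phi$, write $\omega_\phi=\omega+dd^c\phi$ and $\MA_\omega(\phi)=\omega_\phi^2/[\omega]^2$. For a closed $(1,1)$-form $\vartheta$ put
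$$\cale_\omega(\phi)=\frac1{3[\omega]^2}\int\phi\,(\omega^2+\omega\wedge\omega_\phi+\omega_\phi^2),\qquad \calj^\omega_\vartheta(\phi)=\frac d{d\epsilon}\Big|_{\epsilon=0}\cale_{\omega+\epsilon\vartheta}(\phi).$$
Below, $A$ denotes constants independent of the potentials.

We recall some standard facts. The functional $\calj^\omega_\vartheta$ is linear in $\vartheta$, and up to a bounded term it depends only on $[\vartheta]$. Aubin's functional $I-J$ is
$$\calj^\omega_\omega(\phi)=\cale_\omega(\phi)-\int\phi\,\MA_\omega(\phi),$$
and $|\calj^\omega_\vartheta|\leq A\calj^\omega_\omega+A$. For a fixed orbifold volume form $dV$, the Chen-Tian formula for the K-energy is
\begin{equation}\label{chentian}
\calk_\omega(\phi)=\int\log\frac{\MA_\omega(\phi)}{dV}\,\MA_\omega(\phi)+\calj^\omega_{K_{orb}}(\phi)+O(1).
\end{equation}
We call $\calk_\omega$ \emph{proper} if it is bounded below and tends to infinity with $\calj^\omega_\omega$. We use He's Sasakian version of the Chen-Cheng theorem \cite[Theorem 1]{He} in the following case. A quasiregular Sasakian structure whose quotient has no non-zero holomorphic vector field has a CSC representative if and only if its K-energy is proper.

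\begin{lemma}\label{concave}
Let $E$ be semistable, and let $\omega,\omega'$ be K\"ahler forms on $(Z,\Delta)$ with rational classes. For all K\"ahler potentials $\phi$ of $\omega$ and $\psi$ of $\omega'$,
$$\calj^\omega_{\omega'}(\phi)\geq\cale_{\omega'}(\psi)-\int\psi\,\MA_\omega(\phi)-A .$$
\end{lemma}

\begin{proof}
Fix a fiber $F_0$ and coordinates $(t,\zeta)$ centered at a point of it, with $t$ a coordinate of $C$ and $\zeta$ affine on $F_0$. We use the $\bbq$-line bundles $\alpha H+\beta F_0$, with fixed local trivializations of $K_Z$ and $\calo(F_0)$. An orbifold K\"ahler form has continuous plurisubharmonic local potentials on $Z$. So $\omega$ and $\omega'$ are the curvatures of continuous metrics on two such bundles, which we fix.

The Chebyshev transform \cite{WN} of a continuous metric on an ample bundle is a convex function on the interior of the Okounkov body. Its value at a rational point $(i_1,i_2)$ is $\lim\frac1j\inf\log\|s\|_\infty^2$. The infimum is over sections $s$ of the $j$-th power with lexicographically lowest term $t^{ji_1}\zeta^{ji_2}$.

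Since $E$ is semistable, the Okounkov body of $\alpha H+\beta F_0$ is the rectangle $[0,\beta]\times[0,\alpha]$, by \cite[Theorem 6.4]{LM}. Parametrize it by the unit square through $(p_1,p_2)\mapsto(\beta p_1,\alpha p_2)$. Let $c_\omega[\phi]$ be the transform, as a function on the square, of the fixed metric multiplied by $e^{-\phi}$. By \cite[Theorem 1.4]{WN} and \cite{BB},
\begin{equation}\label{WNformula}
\cale_\omega(\phi)=\int_{(0,1)^2}\bigl(c_\omega[0]-c_\omega[\phi]\bigr).
\end{equation}
The essential point is that the parametrization is additive in the class. Multiplying sections therefore gives, for rational $\epsilon>0$,
\begin{equation}\label{subadd}
c_{\omega+\epsilon\omega'}[\phi+\epsilon\psi]\leq c_\omega[\phi]+\epsilon\,c_{\omega'}[\psi].
\end{equation}

We claim that each of these transforms is integrable. Being convex, it is bounded below. A change of metric changes it by a bounded function, so it suffices to prove that
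\begin{equation}\label{logbound}
c_\omega[0](p_1,p_2)\leq A\bigl(1+|\log(1-p_1)|\bigr).
\end{equation}
By \cite{Ati}, $E$ is either polystable or a non-split self-extension of a line bundle. In the first case it has a projectively flat Hermitian metric. In the second, represent the extension by a constant $(0,1)$-form; the metric ${\rm diag}(\lambda,1)$ then has trace free curvature $O(\lambda)$. In either case, for $0<\gamma\leq\beta$ the bundle $\alpha H+\gamma F_0$ has a smooth positively curved metric whose weight is within $A(1+|\log\gamma|)$ of the one induced by fixed metrics on $H$ and $F_0$.

Take $p_1,p_2$ rational and $\gamma=\beta(1-p_1)$. For a positively curved bundle, sections of the $j$-th power extend from a submanifold with a loss of $e^{o(j)}$ in the supremum norm \cite[Appendix]{Bos}. Extend $\zeta^{j\alpha p_2}$ from $F_0$ in this way, and multiply by the $j\beta p_1$-th power of the section defining $F_0$. The resulting sections prove \eqref{logbound}.

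Hence $\kappa(\epsilon)=\int c_{\omega+\epsilon\omega'}[0]$ is finite for rational $\epsilon$ near zero, of either sign. It is convex, again by multiplication of sections. So $\kappa(\epsilon)-\kappa(0)\geq-A\epsilon$ for small $\epsilon>0$. Now \eqref{WNformula} and \eqref{subadd} give
$$\cale_{\omega+\epsilon\omega'}(\phi+\epsilon\psi)\geq\cale_\omega(\phi)+\epsilon\,\cale_{\omega'}(\psi)-A\epsilon .$$
The derivative of the left side at $\epsilon=0$ is $\calj^\omega_{\omega'}(\phi)+\int\psi\,\MA_\omega(\phi)$, and the lemma follows.
\end{proof}

\begin{proposition}\label{monotone}
Let $E$ be semistable, and let $0<\ell<\ell'$ be rational. If the K-energy of $(Z,\Delta)$ is proper on $\Omega_{\ell'}$, then it is proper on $\Omega_\ell$.
\end{proposition}

\begin{proof}
We have $K_{orb}\equiv-(1+\frac1a)H+(1-\frac1a)\delta F=\alpha\,\Omega_{\ell'}-\alpha'\,\Omega_\ell$, where
$$\alpha=\frac{(a-1)\delta+(a+1)\ell}{a(\ell'-\ell)}>0,\qquad \alpha'=\alpha+1+\frac1a>0 .$$
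Take K\"ahler forms $\omega\in\Omega_\ell$ and $\omega'\in\Omega_{\ell'}$. Given $\phi$, the Calabi-Yau theorem for orbifolds provides $\psi$ with $\MA_{\omega'}(\psi)=\MA_\omega(\phi)$. Applying Lemma \ref{concave} in both directions, we get
$$\calj^\omega_{\omega'}(\phi)\geq\calj^{\omega'}_{\omega'}(\psi)-A,\qquad \calj^{\omega'}_{\omega}(\psi)\geq\calj^{\omega}_{\omega}(\phi)-A .$$
The entropy terms in \eqref{chentian} agree, so
\begin{align*}
\calk_\omega(\phi)-\calk_{\omega'}(\psi)&=\alpha\bigl(\calj^\omega_{\omega'}(\phi)-\calj^{\omega'}_{\omega'}(\psi)\bigr)+\alpha'\bigl(\calj^{\omega'}_\omega(\psi)-\calj^\omega_\omega(\phi)\bigr)+O(1)\\
&\geq-A .
\end{align*}
Moreover $\calj^\omega_\omega(\phi)\leq\calj^{\omega'}_\omega(\psi)+A\leq A\calj^{\omega'}_{\omega'}(\psi)+A$. These two bounds transfer properness from $\calk_{\omega'}$ to $\calk_\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{csc}]
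Only existence remains. For integers $i\geq0$ and $j$, the $\bbq$-divisor $(\frac1a+i)D+jF_0$ defines a smooth Seifert bundle over $(Z,\Delta)$. Its class is proportional to $\Omega_{\ell'}$ with $\ell'=\delta+aj/(1+ai)$, and these numbers are dense. By Lemma \ref{deform} we can choose such an $\ell'>\ell$ for which $\Omega_{\ell'}$ contains a CSC metric. By He's theorem the K-energy is proper on $\Omega_{\ell'}$. By Proposition \ref{monotone} it is proper on $\Omega_\ell$. A second application of He's theorem gives the required metric.
\end{proof}

\section{Extremal Sasakian Structures}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Take any Sasakian structure with contact structure $\cald_k$. Its Sasaki cone contains a quasiregular Reeb field. By Proposition \ref{meanEuler}, Lemma \ref{disjoint} applies to this Reeb field.

In case (1) of that lemma, the first Chern class gives $\deg P_1+\deg P_2=-2k$. So the whole Sasaki cone belongs to the regular bouquet. In case (2) the cone is a single ray, and the first Chern class gives $m+d=2k$. If $a=1$ we are again in the regular bouquet. If $a\geq2$, the conditions $\ell>0$ and $\delta\geq0$ say exactly that $(a,m)\in I_k$.

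Conversely, each such type occurs by Lemma \ref{families}, with $E$ semistable for a general extension. It has contact structure $\cald_k$ by Proposition \ref{subcritical}, and a one dimensional Sasaki cone by Lemma \ref{disjoint}.

On a one dimensional Sasaki cone every extremal metric is CSC. So the first item is Theorem \ref{csc} with $d=2k-m$.

A maximal torus of $\Con(T^2\times S^3,\cald_k)$ which is of Sasaki type is the maximal torus of one of the structures just listed. The diagonal 2-tori with given degrees $\{m,d\}$ are conjugate, by Lemma \ref{gray}. The $k$ resulting classes are distinct and maximal by \cite[Section 7.2]{BT13}. The Reeb circle over $A_0$ is not maximal, by Lemma \ref{families}. Proposition \ref{tori} deals with the remaining circles, and this proves the second item.

Finally, by Lemma \ref{gray} all representatives of a Sasakian structure have isomorphic contact forms. The two dimensional cones are exhausted by extremal structures \cite[Theorem 1.1]{BT13}; see also \cite[Section 3.1]{BHLT}. By Lemma \ref{families}, a non-split structure with $m>0$ is strictly contactomorphic to a split one, which lies in such a cone. This includes the structures over $A_0$. A structure with $m\leq0$ is strictly contactomorphic to one with $E$ semistable, which has a CSC representative. In each case, pulling back the extremal structure gives one with the original contact form.
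\end{proof}

\end{document}
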